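\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Simple Engel algebras and the quadratic dependence problem]
{Doubles of nilpotent spaces, simple commutative Engel algebras and the quadratic dependence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


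\begin{abstract}
We answer the homogeneous dependence problem for nilpotent Jacobian matrices in the negative in degree two. Explicitly, for every $n\geq 15$ there are $n$ linearly independent quadratic forms in $n$ variables whose Jacobian matrix is nilpotent. They come from simple commutative algebras in which every multiplication operator is nilpotent, so the Engel version of Albert's problem on nilalgebras has a negative answer as well. The algebras are obtained by doubling a space of nilpotent operators with its dual and inducing a product by means of a linear operator. Furthermore, a second doubling shows that every finite-dimensional commutative Engel algebra of characteristic zero embeds in a finite-dimensional simple one with a nondegenerate symmetric invariant bilinear form. Finally, for every $n\geq 30$ we obtain a complex cubic form in $n$ variables with nilpotent Hessian matrix and linearly independent partial derivatives.
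\end{abstract}

\subjclass[2020]{14R15, 14R10, 17A30, 17A60, 15A30}

\keywords{Nilpotent Jacobian matrix; dependence problem; Engel algebra; Albert's problem; dual representation; invariant bilinear form}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}

This paper constructs finite-dimensional simple commutative Engel algebras in characteristic zero, and with them counterexamples to the homogeneous dependence problem for quadratic maps. The method adapts the doubling and induction procedure used by Bai, Guo, Liu and Ma for Rota-Baxter Lie bialgebras~\cite{BGLM}.

\subsection{The homogeneous dependence problem}
The problem has been studied both in affine algebraic geometry and in nonassociative algebra.

\subsubsection{Nilpotent Jacobian matrices}
Let $H=(H_1,\dots,H_n)$ consist of forms of the same degree $d\geq 2$ in $n$ variables over a field $\KK$ of characteristic zero. The map $x\mapsto x+H(x)$ has Jacobian determinant $1$ exactly when the Jacobian matrix $JH$ is nilpotent. Such maps became prominent through the reduction theorems of Yagzhev~\cite{Ya} and of Bass, Connell and Wright~\cite{BCW} for the Jacobian conjecture. The {\bf homogeneous dependence problem} asks:
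\begin{quote}
If $JH$ is nilpotent, must $H_1,\dots,H_n$ be linearly dependent over $\KK$?
\end{quote}
Versions of it were raised by several authors, among them Rusek, Olech and Meisters. See~\cite[\S 7.1]{vdE} and~\cite{dB06} for the history.

The answer is affirmative for $n\leq 3$~\cite{dBE3}. In 2006 de Bondt~\cite{dB06} gave counterexamples in all dimensions $n\geq 5$, including cubic ones for $n\geq 10$. His examples have degree at least three. To our knowledge the case $d=2$, which we call the {\bf quadratic dependence problem}, has remained open.

The known results in degree two are positive ones. If $JH$ is nilpotent, then $x+H(x)$ is invertible by Wang's theorem~\cite{Wa}. For $n\leq 4$ it becomes triangular after a linear change of coordinates~\cite{MO}. For $n=5$ it need not, but the classification in~\cite{dB09,Sun} shows that the components of $H$ are still dependent.

\subsubsection{Commutative Engel algebras and Albert's problem}
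A quadratic map $H$ amounts to a commutative algebra $E$, through $H(x)=\frac12x^2$. The matrix $JH$ is nilpotent when all multiplication operators of $E$ are nilpotent, that is, when $E$ is an {\bf Engel algebra}. The components of $H$ are independent when $E^2=E$. Hence the quadratic dependence problem is equivalent to asking whether every finite-dimensional commutative Engel algebra is solvable.

This is the Engel version of a problem going back to Albert~\cite{Al}, who asked whether finite-dimensional commutative power-associative nilalgebras are nilpotent. Gerstenhaber~\cite{Ge} proved that in characteristic zero they are Engel algebras. Suttles~\cite{Su} found one of dimension five which is solvable but not nilpotent, and since then Albert's problem has been the question of their solvability. An affirmative answer to the quadratic dependence problem would have settled it in characteristic zero. The relation between the two problems is discussed by Umirbaev~\cite{Um}.

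\subsubsection{Nilpotent Hessian matrices and invariant bilinear forms}
De Bondt and van den Essen reduced the Jacobian conjecture over $\CC$ to gradient maps~\cite{dBE2} and studied the dependence problem for them~\cite{dBE1}. In degree two, this {\bf symmetric dependence problem} asks whether a cubic form with nilpotent Hessian matrix has linearly dependent partial derivatives. The corresponding algebras carry a nondegenerate symmetric bilinear form $\calb$ which is {\bf invariant}:
\begin{equation}\label{eq:inv}
\calb(xx',x'')=\calb(x,x'x''),\quad \forall x,x',x''\in E.
\end{equation}

\subsection{Simple Engel algebras from doubles}
Our results are collected in the following statement.

\begin{thm}\label{thm:main}
Let $\KK$ be a field of characteristic zero.
\begin{enumerate}
\item\label{it:m1} For every $n\geq 15$ there is a simple commutative Engel algebra of dimension $n$ over $\KK$. Hence the quadratic dependence problem has a negative answer for every $n\geq 15$.
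\item\label{it:m2} Every commutative Engel algebra of dimension $r$ over $\KK$ is a subalgebra of a simple commutative Engel algebra of dimension $30r+32$ which has a nondegenerate symmetric invariant bilinear form.
\item\label{it:m3} For every $n\geq 30$ there is a cubic form in $n$ variables over $\CC$ whose Hessian matrix is nilpotent and whose partial derivatives are linearly independent.
\end{enumerate}
\end{thm}

The counterexample in dimension $15$ has coefficients $0,\pm1$ and is written out in Example~\ref{ex:15}. Our simple algebras are not power-associative (Remark~\ref{rk:albert}), so we do not settle Albert's problem in its original form. Nor do we know whether $15$ is the least possible dimension.

We take two ideas from~\cite{BGLM}. The first is to place an operator on a space together with a transposed operator on the dual space, so that the adjoint of their sum for the natural pairing is known in advance. This underlies the Manin triples of Rota-Baxter Lie algebras in~\cite[\S 3.1]{BGLM}. The second is that a product induced by an operator, $x\circ y=[P(x),y]$, inherits an invariance identity from the bracket~\cite[\S 2.2]{BGLM}. That inheritance does not use the Rota-Baxter identity, which leaves us free to choose $P$ so that the products span the whole space.

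Here the bracket is replaced by the action of a space of nilpotent operators. On the double of that action the operators are self-adjoint for a symplectic form. Self-adjointness allows one row and one column to be added to the matrices without losing nilpotency, and it provides a cubic identity for the induced product. This identity is what makes the induced algebra an Engel algebra. The steps are as follows.
\begin{equation*}
{\footnotesize
\xymatrix@C=2.4pc{
\txt{nilpotent\\ spaces}\ar[r]^-{\S\ref{sec:2.2}}
&\txt{self-adjoint\\ nilpotent spaces}\ar[r]^-{\S\ref{sec:3.1}}
&\txt{simple Engel\\ algebras}\ar[r]^-{\S\ref{sec:4.2}}
&\txt{simple Engel algebras\\ with invariant forms}
}}
\end{equation*}

Some further ingredients have earlier sources. The pencil with which we start is, in size three, the one in Suttles' algebra. For irreducible spaces of nilpotent matrices see~\cite{MOR}. De Bondt's examples~\cite{dB06} already feed a quadratic expression in the variables of a module back into the parameters acting on it. The second double is a deformation of the trivial $T^*$-extension of Bordemann~\cite{Bo}, which is the algebraic form of the reduction in~\cite{dBE2}.

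\subsection{Layout of the paper}
In Section~\ref{sec:2}, we recall the correspondence between quadratic maps and commutative algebras. We then construct the doubles of nilpotent spaces and their bordered actions.

In Section~\ref{sec:3}, we define the induced algebra, prove that it is an Engel algebra and give a criterion for its simplicity. This yields Theorem~\ref{thm:main}~\eqref{it:m1}.

In Section~\ref{sec:4}, we embed an arbitrary Engel algebra in a simple one and double the result. This yields Theorem~\ref{thm:main}~\eqref{it:m2} and~\eqref{it:m3}.

\smallskip
\noindent{\bf Notations.}
The field $\KK$ has characteristic zero and vector spaces have finite dimension. An algebra is commutative, but it need not be associative or unital. We write $L_x$ for multiplication by $x$ and $T^*$ for the transpose of a linear map $T$. The proofs use only linear algebra and do not depend on the results cited above.

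\section{Engel algebras, nilpotent spaces and their doubles}\label{sec:2}
We first translate the quadratic dependence problem into the language of algebras. We then prepare the spaces of nilpotent operators from which our algebras are built.

\subsection{Engel algebras and quadratic maps}\label{sec:2.1}

\begin{defi}
A {\bf nilpotent space} on a vector space $K$ is a linear subspace of $\End(K)$ all of whose elements are nilpotent. An algebra $E$ is an {\bf Engel algebra} if $\{L_x\mid x\in E\}$ is a nilpotent space. It is {\bf simple} if $E^2\neq0$ and its only ideals are $0$ and $E$.
\end{defi}

Since $\KK$ is infinite, polynomial identities survive extension of scalars. In particular a nilpotent space remains a nilpotent space over the algebraic closure of $\KK$. To prove that an operator is nilpotent, we will always pass to the algebraic closure and show that it has no nonzero eigenvalue.

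\begin{lem}\label{lem:dict}
Let $E$ be an algebra with a fixed basis and put $H(x)=\frac12x^2$.
\begin{enumerate}
\item $JH$ is nilpotent if and only if $E$ is an Engel algebra.
\item The components of $H$ are linearly independent if and only if $E^2=E$. This holds in particular when $E$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative of $H$ at $x$ is $L_x$, which gives the first claim. The components of $H$ are independent exactly when no nonzero linear form vanishes on all squares. By polarization the squares span $E^2$, which is an ideal. This gives the second claim.
\end{proof}

The derived series of a nonsolvable algebra ends in a nonzero subalgebra $E$ with $E^2=E$, and the quotient of such an $E$ by a maximal ideal is simple. So the existence of a quadratic counterexample, of a nonsolvable Engel algebra and of a simple Engel algebra are equivalent.

\subsection{Doubles of nilpotent spaces}\label{sec:2.2}

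\begin{ex}\label{ex:pencil}
Let $k\geq3$. On $K=\KK^k$, with coordinates $p=(p_1,\dots,p_k)$, define
\[
S(p)=(0,p_1,\dots,p_{k-1}),\qquad T(p)=(p_{k-1},-p_k,0,\dots,0).
\]
Then $S$ and $T$ span a nilpotent space. Indeed, let $(\alpha S+\beta T)p=\lambda p$ with $\lambda\neq0$, that is,
\[
\lambda p_1=\beta p_{k-1},\qquad \lambda p_2=\alpha p_1-\beta p_k,\qquad \lambda p_{i+1}=\alpha p_i\quad(2\leq i\leq k-1).
\]
Then $\lambda^2p_2=\alpha\beta p_{k-1}-\beta\alpha p_{k-1}=0$. Hence $p_2=\dots=p_k=0$, and then $p_1=0$. In the dual coordinates $q=(q_1,\dots,q_k)$ on $K^*$, the transposes are
\[
S^*(q)=(q_2,\dots,q_k,0),\qquad T^*(q)=(0,\dots,0,q_1,-q_2).
\]
\end{ex}

\begin{defi}
Let $W\neq0$ be a vector space with a nondegenerate antisymmetric bilinear form $\omega$. A nilpotent space $\caln$ on $W$ is {\bf self-adjoint} if
\begin{equation*}
\omega(Nw,w')=\omega(w,Nw'),\quad\forall N\in\caln,\ w,w'\in W.
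\end{equation*}
\end{defi}

In this case $\omega(N^iw,w)=\omega(w,N^iw)=-\omega(N^iw,w)$. Therefore
\begin{equation}\label{eq:iso}
\omega(N^iw,w)=0,\quad\forall N\in\caln,\ w\in W,\ i\geq0.
\end{equation}

For a vector space $K$, equip $W=K\oplus K^*$ with the form
\begin{equation*}
\omega((p,q),(p',q'))=\langle q,p'\rangle-\langle q',p\rangle.
\end{equation*}
A linear map $C:K^*\to K$ is called antisymmetric if $\langle q,Cq'\rangle=-\langle q',Cq\rangle$ for all $q,q'\in K^*$. For such a $C$ and for $N\in\End(K)$, define operators on $W$ by
\begin{equation*}
\widehat N(p,q)=(Np,N^*q),\qquad \widehat C(p,q)=(Cq,0).
\end{equation*}

\begin{pro}\label{pro:double}
Let $\caln_0$ be a nilpotent space on $K\neq0$. Then the operators $\widehat N+\widehat C$, with $N\in\caln_0$ and $C$ antisymmetric, form a self-adjoint nilpotent space on $K\oplus K^*$.
\end{pro}

\begin{proof}
The operator $R=\widehat N+\widehat C$ is block triangular with diagonal blocks $N$ and $N^*$, so it is nilpotent. For $w=(p,q)$ and $w'=(p',q')$, both $\omega(Rw,w')$ and $\omega(w,Rw')$ are equal to
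$\langle q,Np'\rangle-\langle q',Np\rangle+\langle q,Cq'\rangle$.
\end{proof}

\begin{lem}\label{lem:span}
With $S$ and $T$ as in Example~\ref{ex:pencil}, the vectors
\[
(p_k\widehat S+q_1\widehat T)w,\qquad w=(p,q)\in K\oplus K^*,
\]
span $K\oplus K^*$.
\end{lem}

\begin{proof}
Let $\xi$ be a linear form vanishing on these vectors. Then
\[
p_k\cdot(\xi\circ\widehat S)+q_1\cdot(\xi\circ\widehat T)=0
\]
as polynomials in $w$. So $q_1$ divides the linear form $\xi\circ\widehat S$. But $\widehat Sw$ does not involve $q_1$. Hence $\xi\circ\widehat S=0$, and then $\xi\circ\widehat T=0$. By the formulas in Example~\ref{ex:pencil}, the images of $S,T$ span $K$ and the images of $S^*,T^*$ span $K^*$. Thus $\xi=0$.
\end{proof}

\subsection{Bordered actions}\label{sec:2.3}
Let $\caln$ be a self-adjoint nilpotent space on $(W,\omega)$. Set
\[
M=\KK\oplus W,\qquad V=\caln\oplus W.
\]
Define a linear map $\rho:V\to\End(M)$, called the {\bf bordered action}, and a bilinear map $\theta:\caln\times M\to V$ by
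\begin{align}
\rho(N,v)(t,w)&=(\omega(v,w),\,Nw-tv),\label{eq:rho}\\
\theta(N,(t,w))&=(tN,\,Nw),\label{eq:theta}
\end{align}
for all $N\in\caln$, $v,w\in W$ and $t\in\KK$.

\begin{pro}\label{pro:border}
With the above notations, the following hold.
\begin{enumerate}
\item\label{it:b1} The operator $\rho(a)$ is nilpotent for every $a\in V$.
\item\label{it:b2} The map $\rho$ is injective, and the only $\rho(V)$-invariant subspaces of $M$ are $0$ and $M$.
\item\label{it:b3} For all $N\in\caln$ and $y,y'\in M$,
\begin{equation}\label{eq:key}
\rho(\theta(N,y))y=0,\qquad \rho(\theta(N,y'))y=-\rho(\theta(N,y))y'.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
\eqref{it:b1} Let $\rho(N,v)(t,w)=\lambda(t,w)$ with $\lambda\neq0$. The second component gives $w=-t(\lambda-N)^{-1}v$. Since $(\lambda-N)^{-1}$ is a polynomial in $N$, Eq.~\eqref{eq:iso} gives $\omega(v,w)=0$. The first component now reads $\lambda t=0$. So $t=0$ and $w=0$.

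\eqref{it:b2} We have $\rho(N,v)(1,0)=(0,-v)$ and $\rho(N,0)(0,w)=(0,Nw)$. Hence $\rho$ is injective, and an invariant subspace containing $(1,0)$ is all of $M$. Let an invariant subspace contain $(t,w)\neq0$. If $w=0$, we are done. If $w\neq0$, the subspace contains $(0,w)$: this is clear for $t=0$, and otherwise it follows from $\rho(0,w)(t,w)=(0,-tw)$. Choosing $v$ with $\omega(v,w)=1$, we get $\rho(0,v)(0,w)=(1,0)$.

\eqref{it:b3} For $y=(t,w)$, Eq.~\eqref{eq:iso} gives
\[
\rho(\theta(N,y))y=\rho(tN,Nw)(t,w)=(\omega(Nw,w),\,tNw-tNw)=0.
\]
The second identity is the polarization of the first in $y$.
\end{proof}

\section{Induced Engel algebras and the quadratic dependence problem}\label{sec:3}
In this section a linear operator with values in $\caln$ turns the bordered action into a commutative product. The Engel property holds for every choice of the operator, and simplicity holds under spanning conditions which are easy to meet.

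\subsection{The induced algebra}\label{sec:3.1}
We keep the notations of \S\ref{sec:2.3}. The algebra $B$ below is needed only in Section~\ref{sec:4}. For the counterexamples of this section it is zero.

\begin{defi}\label{defi:induced}
Let $B$ be an Engel algebra and $P:W\oplus B\to\caln$ a linear map. Let $\psi:W\times W\to B$ be a bilinear map such that
\begin{equation}\label{eq:psi}
\psi(Nw,w)=0,\quad\forall N\in\caln,\ w\in W.
\end{equation}
Put $E=M\oplus V\oplus B$. For $y=(t,w)\in M$, $a=(N,v)\in V$, $b\in B$ and $x=(y,a,b)$, write
\[
P(x)=P(w+b),\qquad \varphi(a,y)=\psi(v,w).
\]
The {\bf induced algebra} of $(\caln,B,P,\psi)$ is the space $E$ with the product
\begin{equation}\label{eq:prod}
\begin{split}
xx'=\big(&\rho(a)y'+\rho(a')y,\ \ \theta(P(x),y')+\theta(P(x'),y),\\
&\ bb'+\varphi(a,y')+\varphi(a',y)\big),
\end{split}
\end{equation}
where $x=(y,a,b)$ and $x'=(y',a',b')$.
\end{defi}

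We regard $M$, $V$ and $B$ as subspaces of $E$. The product is commutative, and $B$ is a subalgebra. By Eqs.~\eqref{eq:theta} and~\eqref{eq:psi},
\begin{equation}\label{eq:phi}
\varphi(\theta(N,y),y)=0,\quad\forall N\in\caln,\ y\in M.
\end{equation}

\begin{thm}\label{thm:engel}
The induced algebra $E$ is an Engel algebra.
\end{thm}

\begin{proof}
Let $x=(y,a,b)$ and $x'=(y',a',b')$ satisfy $xx'=\lambda x'$ with $\lambda\neq0$. The $V$-component of this equation is
\begin{equation}\label{eq:aprime}
a'=\lambda^{-1}\theta(P(x),y')+\lambda^{-1}\theta(P(x'),y).
\end{equation}
The two identities in Eq.~\eqref{eq:key} then give
\[
\rho(a')y=-\lambda^{-1}\rho(\theta(P(x),y))y'.
\]
So the $M$-component of the equation becomes
\[
\lambda y'=\rho\big(a-\lambda^{-1}\theta(P(x),y)\big)y'.
\]
The operator on the right is nilpotent by Proposition~\ref{pro:border}~\eqref{it:b1}. Hence $y'=0$.

Now $a'=\lambda^{-1}\theta(P(x'),y)$, so $\varphi(a',y)=0$ by Eq.~\eqref{eq:phi}. The $B$-component of the equation is therefore $\lambda b'=bb'$. Since $B$ is an Engel algebra, $b'=0$. Finally $P(x')$ depends only on $y'$ and $b'$, so $P(x')=0$, and Eq.~\eqref{eq:aprime} gives $a'=0$. Thus $L_x$ has no nonzero eigenvalue.
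\end{proof}

\begin{pro}\label{pro:simple}
The induced algebra $E$ is simple if the following conditions hold.
\begin{enumerate}
\item\label{it:s1} $P(W)=\caln$, and the vectors $P(w)w$ with $w\in W$ span $W$.
\item\label{it:s2} The restriction of $P$ to $B$ is injective.
\item\label{it:s3} The pairs $(\omega(v,w),\psi(v,w))$ with $v,w\in W$ span $\KK\oplus B$.
\end{enumerate}
If $B=0$, then the last two conditions are automatic.
\end{pro}

\begin{proof}
Let $I$ be a nonzero ideal and $\pi:E\to M$ the projection.

We first show that $\pi(I)\neq0$. Otherwise, take a nonzero element $x'=(0,a',b')$ of $I$. For $y\in M$ we have
\[
yx'=\big(\rho(a')y,\ \theta(P(b'),y),\ \varphi(a',y)\big)\in I.
\]
Hence $\rho(a')=0$, and so $a'=0$. This shows that $I\subseteq B$. Taking $y=(1,0)$, the $V$-component of $yx'$ is $(P(b'),0)$. So $P(b')=0$, and $b'=0$ by Condition~\eqref{it:s2}. This is a contradiction.

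Next, for $a\in V$ and $x'=(y',a',b')\in I$ we have
\begin{equation}\label{eq:ax}
ax'=\big(\rho(a)y',\ 0,\ \varphi(a,y')\big)\in I.
\end{equation}
So $\pi(I)$ is $\rho(V)$-invariant, and $\pi(I)=M$ by Proposition~\ref{pro:border}~\eqref{it:b2}. Thus $y'$ in Eq.~\eqref{eq:ax} can be any element of $M$. Take $a=(0,v)$, first with $y'=(1,0)$ and then with $y'=(0,w)$. We obtain
\[
\big((0,-v),0,0\big)\in I,\qquad \big((\omega(v,w),0),0,\psi(v,w)\big)\in I,\qquad\forall v,w\in W.
\]
By Condition~\eqref{it:s3}, $M\oplus B\subseteq I$.

Finally, the square of $y=(t,w)\in M$ is the element $2(tP(w),P(w)w)$ of $V$. Taking $t=0$ and then $t=1$, Condition~\eqref{it:s1} shows that these squares span $V$. Hence $E^2\neq0$ and $I=E$.
\end{proof}

\subsection{Counterexamples in dimension fifteen and above}\label{sec:3.2}

\begin{thm}\label{thm:alln}
For every $n\geq15$ there is a simple Engel algebra of dimension $n$.
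\end{thm}

\begin{proof}
Write $n=4k+3+j$ with $k\geq3$ and $0\leq j\leq3$. Let $K=\KK^k$ and $W=K\oplus K^*$. The antisymmetric maps $K^*\to K$ form a space of dimension at least three, so we can choose linearly independent ones $C_1,\dots,C_j$. By Example~\ref{ex:pencil} and Proposition~\ref{pro:double}, the operators
\[
\widehat S,\ \widehat T,\ \widehat C_1,\dots,\widehat C_j
\]
are a basis of a self-adjoint nilpotent space $\caln$. Let $\ell_1,\dots,\ell_j$ be the first $j$ of the coordinate functions $p_1,p_2,q_2$. For $c\in\KK$, define $P_c:W\to\caln$ by
\[
P_c(w)=p_k\widehat S+q_1\widehat T+c\sum_{i=1}^j\ell_i(w)\widehat C_i,\quad\forall w=(p,q)\in W.
\]
The coordinates $p_k,q_1,p_1,p_2,q_2$ are distinct, so $P_c$ is surjective for $c\neq0$.

By Lemma~\ref{lem:span}, there are $w_1,\dots,w_{2k}\in W$ such that the vectors $P_0(w_i)w_i$ form a basis of $W$. The determinant of the vectors $P_c(w_i)w_i$ is then a nonzero polynomial in $c$. Choose $c\neq0$ which is not one of its roots. By Theorem~\ref{thm:engel} and Proposition~\ref{pro:simple}, the induced algebra of $(\caln,0,P_c,0)$ is a simple Engel algebra. Its dimension is
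\[
\dim M+\dim V=(1+2k)+(2+j+2k)=n.\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:dict}, this gives the rest of Theorem~\ref{thm:main}~\eqref{it:m1}.

\begin{cor}\label{cor:dep}
For every $n\geq15$ there are linearly independent quadratic forms $H_1,\dots,H_n$ in $n$ variables over $\KK$ such that $JH$ is nilpotent.
\end{cor}

\begin{ex}\label{ex:15}
Take $k=3$ and $j=0$. Use the coordinates $(t,p,q)$ on $M$, and write an element of $V$ as $(a_1\widehat S+a_2\widehat T,(u,v))$ with $u\in K$ and $v\in K^*$. Indexing each component of $H(x)=\frac12x^2$ by its variable, we have
\[
H_t=v_1p_1+v_2p_2+v_3p_3-u_1q_1-u_2q_2-u_3q_3
\]
and
\begin{align*}
H_{p_1}&=a_2p_2-tu_1, & H_{u_1}&=q_1p_2,\\
H_{p_2}&=a_1p_1-a_2p_3-tu_2, & H_{u_2}&=p_3p_1-q_1p_3,\\
H_{p_3}&=a_1p_2-tu_3, & H_{u_3}&=p_3p_2,\\
H_{q_1}&=a_1q_2-tv_1, & H_{v_1}&=p_3q_2,\\
H_{q_2}&=a_1q_3+a_2q_1-tv_2, & H_{v_2}&=p_3q_3+q_1^2,\\
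H_{q_3}&=-a_2q_2-tv_3, & H_{v_3}&=-q_1q_2,\\
H_{a_1}&=tp_3, & H_{a_2}&=tq_1.
\end{align*}
This example can also be checked directly. No monomial occurs in two of the fifteen forms, so they are linearly independent. On $M\oplus V$ we have $H(y,a)=(\rho(a)y,Q(y))$, where $Q(y)=\theta(P(y),y)$ and $\rho(Q(y))y=0$. Therefore $\id+H=F_2\circ F_1$ with
\[
F_1(y,a)=(y,\,a+Q(y)),\qquad F_2(y,a)=(y+\rho(a)y,\,a).
\]
Both factors have Jacobian determinant $1$, the second because $\rho(a)$ is nilpotent. So $\det(\id+JH(x))=1$ for all $x$. Replacing $x$ by its scalar multiples shows that $JH(x)$ is nilpotent.
\end{ex}

\begin{rmk}\label{rk:albert}
In a power-associative algebra, linearizing $x^2x^2=x(x\,x^2)$ gives
\[
4L_{x^2}L_x=2L_x^3+L_xL_{x^2}+L_{x^3}.
\]
Thus $a^2=0$ implies $L_a^3=0$. In an induced algebra, every $a=(N,v)\in V$ has square zero, while $\rho(a)^3(1,0)=(0,-N^2v)$ by Eqs.~\eqref{eq:iso} and~\eqref{eq:rho}. Since $\widehat S^{\,2}\neq0$, none of the simple algebras constructed in this paper is power-associative.
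\end{rmk}

\section{Embeddings, invariant bilinear forms and the symmetric dependence problem}\label{sec:4}
We now use the algebra $B$ of Definition~\ref{defi:induced} to show that every Engel algebra lies in a simple one. We then apply the doubling to the algebra itself, which produces invariant bilinear forms and gradient maps.

\subsection{Embeddings in simple Engel algebras}\label{sec:4.1}

\begin{thm}\label{thm:embed}
Let $B$ be an Engel algebra of dimension $r\geq1$. Then there are $\caln$, $P$ and $\psi$ for which the induced algebra of $(\caln,B,P,\psi)$ is simple of dimension $15r+1$. In particular, $B$ is a subalgebra of a simple Engel algebra.
\end{thm}

\begin{proof}
Let $K=\KK^3$, and let $W$ be the orthogonal sum of $r$ copies of $K\oplus K^*$. Let $\widehat S_i$ and $\widehat T_i$ act as $\widehat S$ and $\widehat T$ on the $i$-th copy and as zero on the others. These $2r$ operators are a basis of a self-adjoint nilpotent space $\caln$ on $W$.

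Define a bilinear form on $K$ by $\gamma(u,p)=u_1p_3+u_2p_2-u_3p_1$. Then
\[
\gamma(Sp,p)=p_1p_2-p_2p_1=0,\qquad \gamma(Tp,p)=p_2p_3-p_3p_2=0.
\]
Let $b_1,\dots,b_r$ be a basis of $B$. For $w,\tilde w\in W$, with $i$-th components $(p^i,q^i)$ and $(\tilde p^{\,i},\tilde q^{\,i})$, and for scalars $s_1,\dots,s_r$, put
\begin{align*}
\psi(\tilde w,w)&=\sum_{i=1}^r\gamma(\tilde p^{\,i},p^i)\,b_i,\\
P\Big(w+\sum_{i=1}^rs_ib_i\Big)&=\sum_{i=1}^r\big((p^i_3+s_i)\widehat S_i+q^i_1\widehat T_i\big).
\end{align*}
The two identities for $\gamma$ give Eq.~\eqref{eq:psi}.

We check the conditions of Proposition~\ref{pro:simple}. Clearly $P(W)=\caln$, and Lemma~\ref{lem:span}, applied in each copy, gives the rest of Condition~\eqref{it:s1}. Condition~\eqref{it:s2} holds because $P(b_i)=\widehat S_i$. If $w$ is the vector $(0,1,0)$ in the $i$-th copy of $K$, then $(\omega(w,w),\psi(w,w))=(0,b_i)$. As $\omega\neq0$, Condition~\eqref{it:s3} follows. So the induced algebra is simple. It is an Engel algebra by Theorem~\ref{thm:engel}, and its dimension is $(1+6r)+8r+r$.
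\end{proof}

The following kind of element will be used to deform the double of an algebra.

\begin{defi}
An element $z$ of an algebra $E$ is called {\bf null} if
\begin{equation*}
(L_x^iz)(L_x^jz)=0,\quad\forall x\in E,\ i,j\geq0.
\end{equation*}
\end{defi}

\begin{lem}\label{lem:null}
Let $E$ be the induced algebra of $(\caln,B,P,\psi)$. If $z\in B$ and $zB=0$, then $z$ is a null element of $E$.
\end{lem}

\begin{proof}
Let $x=(y,a,b)$. By Eq.~\eqref{eq:prod}, $xz$ is the element $c=\theta(P(z),y)$ of $V$. By Eqs.~\eqref{eq:key} and~\eqref{eq:phi},
\[
xc=(\rho(c)y,\,0,\,\varphi(c,y))=0.
\]
So all the elements $L_x^iz$ lie in $V\oplus\KK z$. The product vanishes on this subspace by Eq.~\eqref{eq:prod}.
\end{proof}

\subsection{Doubles of Engel algebras and nilpotent Hessian matrices}\label{sec:4.2}
Let $E$ be an algebra and $z\in E$. Denote by $D_z(E)$ the space $E\oplus E^*$ with the commutative product
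\begin{equation}\label{eq:D}
(x+\xi)(x'+\xi')=\big(xx'+\xi(z)\xi'(z)z\big)+\big(L_x^*\xi'+L_{x'}^*\xi\big)
\end{equation}
and the nondegenerate symmetric bilinear form
\begin{equation*}
\calb_d(x+\xi,x'+\xi')=\xi(x')+\xi'(x),
\end{equation*}
where $x,x'\in E$ and $\xi,\xi'\in E^*$. It contains $E$ as a subalgebra.

\begin{pro}\label{pro:D}
Let $E$ be an Engel algebra and $z$ a null element of $E$.
\begin{enumerate}
\item\label{it:d1} The form $\calb_d$ is invariant.
\item\label{it:d2} $D_z(E)$ is an Engel algebra.
\item\label{it:d3} If $E$ is simple and $z\neq0$, then $D_z(E)$ is simple.
\end{enumerate}
\end{pro}

\begin{proof}
\eqref{it:d1} The value of $\calb_d$ on $(x+\xi)(x'+\xi')$ and $x''+\xi''$ is
\[
\xi''(xx')+\xi'(xx'')+\xi(x'x'')+\xi(z)\xi'(z)\xi''(z).
\]
This is symmetric in the three arguments, so Eq.~\eqref{eq:inv} holds.

\eqref{it:d2} Let $(x+\xi)(x'+\xi')=\lambda(x'+\xi')$ with $\lambda\neq0$. By Eq.~\eqref{eq:D},
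\begin{equation}\label{eq:eig}
(\lambda-L_x)x'=\xi(z)\xi'(z)z,\qquad (\lambda-L_x^*)\xi'=L_{x'}^*\xi.
\end{equation}
Put $z_\lambda=(\lambda-L_x)^{-1}z$. It is a linear combination of the elements $L_x^iz$, so $z_\lambda^2=0$. The first equation gives $x'=\xi(z)\xi'(z)z_\lambda$. Evaluating the second at $z_\lambda$, we get
\[
\xi'(z)=\xi(x'z_\lambda)=\xi(z)\,\xi'(z)\,\xi(z_\lambda^2)=0.
\]
Hence $x'=0$. Since $\lambda-L_x^*$ is invertible, Eq.~\eqref{eq:eig} now gives $\xi'=0$.

\eqref{it:d3} Multiplication by $x\in E$ acts on $E\oplus E^*$ as $L_x\oplus L_x^*$. As $E$ is simple, it has no proper nonzero subspace invariant under all $L_x$. By duality, $E^*$ has none invariant under all $L_x^*$.

Let $I$ be a nonzero ideal of $D_z(E)$. We claim that $I\cap E^*\neq0$. This is clear if $I\subseteq E^*$. Otherwise the projection of $I$ to $E$ is a nonzero ideal of $E$, hence all of $E$. Since $z^2=0$ and $E^2=E$, we have $E\neq\KK z$. So there is a nonzero $\eta\in E^*$ with $\eta(z)=0$. For $x+\xi\in I$ we have $\eta\cdot(x+\xi)=L_x^*\eta\in I\cap E^*$. This is nonzero for some $x$, because $\eta$ does not vanish on $E^2$. The claim follows.

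Consequently $E^*\subseteq I$. Squaring an element $\xi\in E^*$ with $\xi(z)=1$ gives $z\in I$. So $I\cap E$ is a nonzero ideal of $E$, and $I=D_z(E)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}~\eqref{it:m2}.

\begin{thm}\label{thm:metric}
Every Engel algebra $A$ of dimension $r\geq0$ is a subalgebra of a simple Engel algebra of dimension $30r+32$ with a nondegenerate symmetric invariant bilinear form.
\end{thm}

\begin{proof}
Form the Engel algebra $B=A\oplus\KK z$ with $zB=0$. Theorem~\ref{thm:embed} gives a simple induced algebra $E\supseteq B$ of dimension $15r+16$. By Lemma~\ref{lem:null}, $z$ is a nonzero null element of $E$. By Proposition~\ref{pro:D}, $D_z(E)$ has the required properties.
\end{proof}

It remains to prove Theorem~\ref{thm:main}~\eqref{it:m3}. Simplicity of the double is not needed for this, so we can take $z=0$ and reach a smaller dimension.

\begin{cor}\label{cor:hess}
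For every $n\geq30$ there is a cubic form in $n$ variables over $\CC$ whose Hessian matrix is nilpotent and whose partial derivatives are linearly independent.
\end{cor}

\begin{proof}
First let $n=2m+1$, so that $m\geq15$. Let $E$ be a simple complex Engel algebra of dimension $m$, given by Theorem~\ref{thm:alln}, and put $H(x)=\frac12x^2$. Since $m(m+1)/2>m$, there is a quadratic form $g$ on $E$ outside the span of the components of $H$. Equip $E\oplus\CC\oplus E^*$ with the orthogonal sum of $\calb_d$ and the standard form on $\CC$. Consider the cubic form
\[
f(x,s,\xi)=\xi(H(x))+s\,g(x).
\]
Its gradient with respect to this bilinear form is
\[
G(x,s,\xi)=\big(H(x),\ g(x),\ L_x^*\xi+s\,dg_x\big).
\]
The Jacobian matrix of $G$ is block triangular with diagonal blocks $L_x$, $0$ and $L_x^*$. Hence it is nilpotent.

A linear relation among the components of $G$ has the form
\[
\eta(H(x))+c\,g(x)+\xi(xx_0)+s\,dg_x(x_0)=0,\quad\forall x,s,\xi,
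\]
with $\eta\in E^*$, $c\in\CC$ and $x_0\in E$. The term involving $\xi$ shows that $Ex_0=0$, so $x_0=0$ by simplicity. Then $c=0$ by the choice of $g$, and $\eta=0$ by Lemma~\ref{lem:dict}. Thus the components of $G$ are independent.

Both properties of $G$ are preserved by a change of basis. In an orthonormal basis, the components of $G$ are the partial derivatives of $f$, and $JG$ is its Hessian matrix. This proves the statement for odd $n$. For $n=2m$, omit the summand $\CC$ and all terms involving $s$ or $g$.
\end{proof}

\end{document}
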